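# A short pathwise proof of well-posedness and optimal control for the stochastic Landau–Lifshitz–Gilbert equation in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak, Gokhale and Manna proved that the controlled stochastic Landau–Lifshitz–Gilbert equation on an interval has a unique, maximally regular strong solution, and that an optimal control exists. Noise and control enter both the precession term and the damping term. We give a short proof of these results under the same hypotheses. The noise acts on the sphere by conformal maps, so it can be removed by a change of variables that preserves coercivity. Uniqueness and passage to the limit then become deterministic. The only stochastic estimate needed is an energy bound for a finite chain of spins.

## 1. Results

### Setting

Let $I=(0,L)$ and $Q=(0,T)\times I$. Fix $\alpha>0$, $h\in H^1(I;\mathbb R^3)$ and $m_0\in H^1(I;\mathbb S^2)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(I;\mathbb R^3)$, and set
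$$U=L^2(Q;\mathbb R^3),\qquad X=C([0,T];L^2),\qquad \mathbb W=\{w\in C([0,T];\mathbb R):w(0)=0\}.$$
With $G(a)k=a\times k-\alpha\,a\times(a\times k)$, the equation is
$$dm=G(m)(m_{xx}+u)\,dt+G(m)h\circ dW,\qquad m_x|_{\partial I}=0,\qquad m(0)=m_0. \tag{1}$$

A *basis* is a filtered probability space satisfying the usual conditions, with a real Wiener process $W$. A *control* is a progressively measurable $L^2$-valued process $u$ with $\mathbb E\|u\|_U^2<\infty$.

As in [1], $m\times m_{xx}$ means the functional $\varphi\mapsto-\langle m\times m_x,\varphi_x\rangle$ on $H^1$. It belongs to $L^2$ exactly when $m\times m_x\in H^1_0$, and it then equals $(m\times m_x)_x$. The *energy class* $\mathcal E$ consists of those $m\in X$ with $m(t)\in H^1(I;\mathbb S^2)$ for all $t$, $m\times m_x\in L^2(0,T;H_0^1)$, and
$$N(m):=\sup_{t\le T}\|m_x(t)\|^2+\|m\times m_{xx}\|_U^2<\infty .$$

Put $g(a,k)=G(a)k$ and $\gamma(a,k)=\frac12\,\partial_ag(a,k)\,g(a,k)$. A *solution* of (1) is an adapted process with paths almost surely in $\mathcal E$ such that, in $L^2$,
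$$m(t)=m_0+\int_0^t\big[G(m)(m_{xx}+u)+\gamma(m,h)\big]ds+\int_0^tg(m,h)\,dW,\qquad t\le T .$$

**Theorem A.** *For every basis and every control, (1) has a solution, unique up to indistinguishability. Its law is determined by the law of $(W,u)$. For every $p\ge1$,*
$$\mathbb E\,N(m)^p\le C_p\big(1+\mathbb E\|u\|_U^{2p}\big). \tag{2}$$
*Moreover, $m_x\in L^2(0,T;H_0^1)$ almost surely, and*
$$\mathbb E\int_0^T\big(\|m_x\|_{L^4}^4+\|m\|_{H^2}^2\big)dt\le C\big(1+\mathbb E\|u\|_U^4\big). \tag{3}$$
*The constants depend only on $p,\alpha,L,T,h,m_0$.*

For the control problem, let $Z=L^2(0,T;H^1)$ and fix:

- a lower semicontinuous terminal cost $\Psi:L^2\to[0,\infty]$;
- bounds $K_p\in[0,\infty]$ for $p\ge1$;
- a probability measure $\mu$ on $\mathbb W\times Z$ whose first marginal is Wiener measure.

An *admissible system* consists of a basis, a target $\bar m$ such that $(W,\bar m)$ has law $\mu$, a control with $\mathbb E\|u\|_U^{2p}\le K_p$ for all $p\ge1$, and the solution $m$ of (1).

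**Theorem B.** *The cost*
$$J=\mathbb E\Big[\|m-\bar m\|_Z^2+\|u\|_U^2+\Psi(m(T))\Big]$$
*attains its infimum over the admissible systems.*

These statements contain the main results of [1].

Theorem A gives Theorems 3.3, 3.4, 3.5 and 7.5 of [1]: weak existence, pathwise uniqueness, maximal regularity and strong existence. The continuity of paths in $H^s$, $s<1$, required there follows by interpolation from $\mathcal E\subset X\cap L^\infty(0,T;H^1)$.

Theorem B gives Theorem 3.7 of [1], where the basis is likewise part of the admissible system. Assumption 9.3 of [1] prescribes bounds $K_p$ and singles out $p=4$. Here all, some or none of the bounds may be finite. The target in [1] may be random, and $\mu$ specifies what this means when the basis varies. Deterministic targets and functionals of $W$ are special cases.

### Previous proofs

The proof in [1] builds on the treatment of the uncontrolled equation by Brzeźniak, Goldys and Jegaraj [2]. The recent paper [3] still takes [2] as its starting point for well-posedness. The argument of [1] uses:

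- Galerkin approximation with cut-offs, and fractional Sobolev bounds in time;
- the Jakubowski–Skorokhod theorem and identification of a limiting stochastic integral, once for existence and again for optimality;
- the infinite-dimensional Itô formula, to recover $|m|=1$, to prove uniqueness and to bound minimizing sequences;
- an infinite-dimensional Yamada–Watanabe theorem;
- semigroup and stochastic convolution estimates for (3).

Dunst, Majee, Prohl and Vallet [4] had obtained optimal $H^1$-valued controls, with noise and control in the precession term only. Gokhale [5] obtains relaxed optimal controls for the full noise. Both use Young measures.

Pathwise theories are known when the noise enters only the precession term, where it acts by rotations. See Goldys–Le–Tran [6] and Brzeźniak–Manna–Mukherjee [7], who use the Doss–Sussmann transformation [8, 9], and Gussetti–Hocquet [10], who use rough paths.

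### What is new

Our proof of Theorems A and B needs none of the five items above. It rests on the following statement. To my knowledge, it is new for the full nonlinear noise.

**Theorem C.** *There are Borel maps $S:\mathbb W\times U\to X$ and $\mathcal N:\mathbb W\times U\to[0,\infty]$ with the following properties.*

1. *For every basis and control, the solution of (1) is $m=S(W,u)$, and $N(m)=\mathcal N(W,u)$ almost surely.*
2. *If $w_l\to w$ uniformly, $u_l\rightharpoonup u$ in $U$ and $\sup_l\mathcal N(w_l,u_l)<\infty$, then $S(w_l,u_l)\to S(w,u)$ in $X$ and $\mathcal N(w,u)\le\liminf_l\mathcal N(w_l,u_l)$.*

One deterministic limit lemma gives existence, measurability of $S$, and the closedness needed for optimal control. We never pass to the limit in a stochastic integral.

The probabilistic tools are the finite-dimensional Itô formula, stochastic Fubini, the Burkholder–Davis–Gundy inequality, and one use of the Prokhorov and Skorokhod theorems on a Polish space. The method uses the fact that, as in [1], there is a single Wiener process.

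Several ingredients are borrowed. Approximation by spin chains goes back to Sulem, Sulem and Bardos [11]; see [12] for a stochastic version. It is known in physics that a damped spin in an external field evolves by Möbius maps [13]. Lemma 1 combines an identity used in [1] with a standard interpolation; compare [10]. In the absence of noise, weak-to-strong continuity in the control appears in [2].

We will use the elementary inequality
$$\|z\|_{L^\infty}^2\le L^{-1}\|z\|^2+2\|z\|\|z_x\|,\qquad z\in H^1, \tag{4}$$
in which the first term can be dropped if $z\in H_0^1$.

## 2. Maximal regularity follows from the constraint

**Lemma 1.** *If $m\in\mathcal E$, then $m_x\in L^2(0,T;H_0^1)$ and*
$$\int_0^T\big(\|m_x\|_{L^4}^4+\|m\|_{H^2}^2\big)dt\le C\big(1+N(m)^2\big).$$

*Proof.* Fix $t$ such that $j=m\times m_x\in H_0^1$, and put $f=j_x$. Since $m\cdot m_x=0$, we have $m_x=j\times m$ and $|m_x|=|j|$. Hence $m_x\in H_0^1$ and
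$$m_{xx}=f\times m-|m_x|^2m,\qquad\text{so}\qquad \|m_{xx}\|^2\le\|f\|^2+\|m_x\|_{L^4}^4 .$$
By (4),
$$\|m_x\|_{L^4}^4\le\|j\|^2\|j\|_{L^\infty}^2\le2\|m_x\|^3\|f\|.$$
The time integral of the right side is at most $2\sqrt T\,N(m)^2$. ∎

## 3. Removing the noise

For $k\in\mathbb R^3$, let $\Phi_k:\mathbb R^3\to\mathbb R^3$ be the time-one map of the ODE $\dot a=-G(a)k$. This ODE conserves $|a|$, so $\Phi_k(a)$ is globally defined and smooth in $(k,a)$. Its flow is $s\mapsto\Phi_{sk}$. Writing a prime for the derivative in $a$, we therefore have
$$\Phi_k^{-1}=\Phi_{-k},\qquad \partial_s\Phi_{sk}(a)=-\Phi_{sk}'(a)\,G(a)k. \tag{5}$$

Set $B(k,a)=\Phi_k'(a)G(a)$. Given deterministic $(w,u)\in\mathbb W\times U$, call $m\in\mathcal E$ a *pathwise solution* if
$$\Phi_{w(t)h}(m(t))=m_0+\int_0^tB(wh,m)(m_{xx}+u)\,ds\quad\text{in }L^2,\qquad t\le T. \tag{P}$$
Here $\Phi$ and $B$ act pointwise in $x$.

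**Lemma 2 (Doss–Sussmann).** *An adapted process with paths almost surely in $\mathcal E$ solves (1) if and only if it is almost surely a pathwise solution for $(W,u)$.*

*Proof.* Let $a$ be a continuous adapted process in $\mathbb R^3$, and put $v=\Phi_{Wk}(a)$, so that $a=\Phi_{-Wk}(v)$. If one of $a,v$ is a semimartingale, so is the other. In that case (5) and the Stratonovich chain rule give
$$dv=\Phi'_{Wk}(a)\circ\big(da-G(a)k\circ dW\big).$$
The matrix $\Phi'$ is invertible. So for any progressively measurable $H$ with integrable paths,
$$da=G(a)H\,dt+G(a)k\circ dW\quad\Longleftrightarrow\quad dv=B(Wk,a)H\,dt. \tag{6}$$

Elements of $\mathcal E$ are continuous in $(t,x)$ by (4). By the ordinary and stochastic Fubini theorems, each of (1) and (P) holds in $L^2$ if and only if it holds at almost every $x$ as an equation in $\mathbb R^3$. Apply (6) with $a=m(\cdot,x)$, $k=h(x)$ and $H=(m_{xx}+u)(\cdot,x)$. ∎

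The maps $\Phi_k$ are not isometries of the sphere, but they preserve angles. The precession term therefore still drops out of the leading part of the $L^2$ estimate.

**Lemma 3 (coercivity).** *For each $R$ there are $c,C>0$ such that, for $|k|\le R$, $a\in\mathbb S^2$ and $\xi\in\mathbb R^3$,*
$$\Phi_k'(a)\xi\cdot B(k,a)\xi\ \ge\ c|\xi|^2-C|a\cdot\xi||\xi| .$$

*Proof.* First let $\xi\perp a$. Put $a_s=\Phi_{sk}(a)$ and $\xi_s=\Phi_{sk}'(a)\xi$. The flow preserves the sphere, so $\xi_s\perp a_s$. Linearizing $G(a)k=a\times k+\alpha(|a|^2k-(a\cdot k)a)$ gives
$$\dot\xi_s=-\xi_s\times k+\alpha(\xi_s\cdot k)a_s+\alpha(a_s\cdot k)\xi_s,\qquad\text{so}\qquad \frac{d}{ds}|\xi_s|^2=2\alpha(a_s\cdot k)|\xi_s|^2 .$$
By polarization, $\Phi_k'(a)$ multiplies all inner products on $a^\perp$ by one factor $\lambda\ge e^{-2\alpha R}$. Since $G(a)\xi=a\times\xi+\alpha\xi$ also lies in $a^\perp$,
$$\Phi_k'(a)\xi\cdot B(k,a)\xi=\lambda\,\xi\cdot G(a)\xi=\lambda\alpha|\xi|^2.$$
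For general $\xi$, replacing $\xi$ by $\xi-(a\cdot\xi)a$ changes each of these quadratic forms by at most $C|a\cdot\xi||\xi|$. ∎

**Lemma 4 (uniqueness).** *Each $(w,u)\in\mathbb W\times U$ has at most one pathwise solution.*

*Proof.* Let $m$ and $\tilde m$ be two. Put $k=wh$ and
$$z=m-\tilde m,\qquad y=\Phi_k(m)-\Phi_k(\tilde m),\qquad \rho=|m_x|+|\tilde m_x|+|h_x|.$$
Write $B=B(k,m)$ and $\tilde B=B(k,\tilde m)$. The function $k$ is bounded, $|k_x|\le C|h_x|$, and $\Phi_k^{\pm1}(a)$ is smooth in $(k,a)$. Hence, pointwise,
$$C^{-1}|z|\le|y|\le C|z|,\qquad |B-\tilde B|\le C|z|,\qquad |B_x|\le C\rho,\qquad |y_x-\Phi_k'(m)z_x|\le C\rho|z| .$$
The constraint gives $|m\cdot z_x|=|z\cdot\tilde m_x|\le\rho|z|$. So Lemma 3 yields
$$y_x\cdot Bz_x\ge c|z_x|^2-C\rho|z||z_x| .$$

By (P), $y\in H^1(0,T;L^2)$, $y(0)=0$, and $y_t=Bz_{xx}+(B-\tilde B)(\tilde m_{xx}+u)$. By Lemma 1, $z_x\in H_0^1$ for almost every $t$. Integration by parts and Young's inequality give
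$$\begin{aligned}
\frac12\frac d{dt}\|y\|^2&=-\langle y_x,Bz_x\rangle-\langle y,B_xz_x\rangle+\langle y,(B-\tilde B)(\tilde m_{xx}+u)\rangle\\
&\le-\frac c2\|z_x\|^2+C\,b(t)\,\|z\|_{L^\infty}^2,
\end{aligned}$$
where $b=\int_I(\rho^2+|\tilde m_{xx}+u|)\,dx$ belongs to $L^2(0,T)$. By (4) and Young's inequality again,
$$\frac d{dt}\|y\|^2\le C(1+b^2)\|z\|^2\le C(1+b^2)\|y\|^2 .$$
Gronwall's lemma gives $y=0$, and hence $z=0$. ∎

## 4. The spin chain

Divide $I$ into $n$ cells $[i\delta,(i+1)\delta)$, where $\delta=L/n$ and $0\le i<n$. Identify a sequence $(a_i)$ with the corresponding step function. Let $\Pi_n$ be the orthogonal projection of $L^2$ onto the step functions. Define
$$Da_i=\frac{a_{i+1}-a_i}{\delta}\quad(0\le i\le n-2),\qquad Da_{-1}=Da_{n-1}=0,\qquad \Delta a_i=\frac{Da_i-Da_{i-1}}{\delta}.$$
Then $\langle\Delta a,b\rangle=-\langle Da,Db\rangle$.

Let $h^n_i=h(i\delta)$ and $m^n_{0,i}=m_0(i\delta)$. These step functions converge uniformly to $h$ and $m_0$. By Cauchy–Schwarz, $\|Dh^n\|\le\|h_x\|$ and $\|Dm_0^n\|\le\|(m_0)_x\|$.

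For $(w,u)\in\mathbb W\times U$, consider the following equation for $m(t)\in(\mathbb S^2)^n$:
$$\Phi_{w(t)h^n}(m(t))=m_0^n+\int_0^tB(wh^n,m)(\Delta m+\Pi_nu)\,ds. \tag{P$_n$}$$
In the unknown $v=\Phi_{wh^n}(m)$, this is an ODE on the compact manifold $(\mathbb S^2)^n$. Its vector field is tangent, with size and Lipschitz constant at most $C_{n,w}(1+\|u(t)\|)$. It therefore has a unique solution $m^n$ on $[0,T]$. By Gronwall's lemma, $m^n|_{[0,t]}$ depends continuously on $(w,u)|_{[0,t]}$. Put
$$N_n(m)=\sup_{t\le T}\|Dm(t)\|^2+\|m\times\Delta m\|_U^2 .$$

**Lemma 5 (energy).** *Let $m^n$ be driven by a Wiener process $W$ and a control $u$. For $p\ge1$,*
$$\mathbb E\,N_n(m^n)^p\le C_p\big(1+\mathbb E\|u\|_U^{2p}\big),$$
*with $C_p$ independent of $n$.*

*Proof.* Write $m=m^n$, $f=m\times\Delta m$, $e=\|Dm\|^2$, $g=g(m,h^n)$ and $\gamma=\gamma(m,h^n)$. The process $m$ is adapted. By (6),
$$dm=[G(m)(\Delta m+\Pi_nu)+\gamma]\,dt+g\,dW.$$
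Itô's formula gives
$$de=\big[-2\langle\Delta m,G(m)(\Delta m+\Pi_nu)\rangle+2\langle Dm,D\gamma\rangle+\|Dg\|^2\big]dt+dM,$$
where $M=2\int_0^\cdot\langle Dm,Dg\rangle\,dW$.

For $|a|=1$ we have
$$\xi\cdot G(a)\xi=\alpha|a\times\xi|^2,\qquad |\xi\cdot G(a)\eta|\le(1+\alpha)|a\times\xi||\eta|.$$
The polynomials $g$ and $\gamma$ are Lipschitz on bounded sets, so $\|Dg\|+\|D\gamma\|\le C(\|Dm\|+\|h_x\|)$. Consequently
$$de+\alpha\|f\|^2dt\le C(1+e+\|u\|^2)\,dt+dM,\qquad d[M]\le C(1+e)^2dt .$$

Let $Y_t=1+\sup_{s\le t}e(s)+\int_0^t\|f\|^2ds$. For fixed $n$, this is bounded by a deterministic constant. We have shown that
$$Y_t\le C\Big(1+\|u\|_U^2+\int_0^tY_s\,ds+\sup_{s\le t}|M_s|\Big),\qquad [M]_t\le C\,Y_t\int_0^tY_s\,ds .$$
The Burkholder–Davis–Gundy and Young inequalities give
$$\mathbb E\sup_{s\le t}|M_s|^p\le\varepsilon\,\mathbb EY_t^p+C_{p,\varepsilon}\int_0^t\mathbb EY_s^p\,ds.$$
Take $p$-th moments in the bound for $Y_t$, absorb the $\varepsilon$-term, and apply Gronwall's lemma. ∎

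## 5. The limit lemma

We now allow $n=\infty$, with $\delta=0$, $D=\partial_x$, $\Delta=\partial_x^2$, $\Pi_\infty=\mathrm{Id}$, $h^\infty=h$, $m_0^\infty=m_0$ and $N_\infty=N$. A solution of $(\mathrm P_\infty)$ means a pathwise solution.

Write $\partial^{-1}f(x)=\int_0^xf$. For a step function $a$ and $f=a\times\Delta a$,
$$\|a-a(0)-\partial^{-1}Da\|\le\delta\|Da\|, \tag{7}$$
$$\|a\times Da-\partial^{-1}f\|\le\delta\|f\|,\qquad \partial^{-1}f(L)=0. \tag{8}$$
Indeed, $a_i=a_0+(\partial^{-1}Da)(i\delta)$, which gives (7). For (8), put $j_i=a_i\times Da_i$ and $j_{-1}=0$. Since $a_i\times Da_{i-1}=j_{i-1}$, we have $j_i-j_{i-1}=\delta f_i$. Thus $j_i=(\partial^{-1}f)((i+1)\delta)$, and $j_{n-1}=0$.

For $n=\infty$ and $a=m(t)$ with $m\in\mathcal E$, (7) holds for every $t$ and (8) for almost every $t$, by the definition of $\mathcal E$.

**Lemma 6.** *Let $n_l\to\infty$, where $n_l=\infty$ is allowed. Let $w_l\to w$ in $\mathbb W$ and $u_l\rightharpoonup u$ in $U$. Suppose that $m_l$ solves $(\mathrm P_{n_l})$ for $(w_l,u_l)$ and that $\sup_lN_{n_l}(m_l)<\infty$. Then $(w,u)$ has a pathwise solution $m$, and*
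$$m_l\to m\ \text{ in }X,\qquad N(m)\le\liminf_lN_{n_l}(m_l).$$

*Proof.* By Lemma 4, it suffices to prove the conclusions along a further subsequence of an arbitrary subsequence. We use the elementary rule
$$\sup_l\|\beta_l\|_{L^\infty(Q)}<\infty,\quad\beta_l\to\beta,\quad\zeta_l\rightharpoonup\zeta\qquad\Longrightarrow\qquad\beta_l\zeta_l\rightharpoonup\beta\zeta, \tag{9}$$
where all convergences are in $L^2(Q)$.

*Compactness.* Put $f_l=m_l\times\Delta m_l$. For $|a|=1$ we have $G(a)\xi=G(a)((a\times\xi)\times a)$, so the equation reads
$$\Phi_{w_l(t)h^{n_l}}(m_l(t))=m_0^{n_l}+\int_0^tB(w_lh^{n_l},m_l)\,(f_l\times m_l+\Pi_{n_l}u_l)\,ds. \tag{10}$$
The integrand is bounded in $U$. Inverting $\Phi$, we obtain
$$\|m_l(t)-m_l(s)\|\le C\big(|t-s|^{1/2}+|w_l(t)-w_l(s)|\big),$$
so the $m_l$ are equicontinuous in $L^2$.

For each $t$, the functions $m_l(t,0)+\partial^{-1}Dm_l(t)$ are bounded in $H^1$. By (7), they differ from $m_l(t)$ by $o(1)$ in $L^2$. Hence $\{m_l(t)\}_l$ is relatively compact in $L^2$. By Arzelà–Ascoli and weak compactness, along a subsequence,
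$$m_l\to m\ \text{ in }X,\qquad f_l\rightharpoonup f\ \text{ in }U.$$
For each $t$, the same $H^1$ bound gives $m(t)\in H^1(I;\mathbb S^2)$ and $Dm_l(t)\rightharpoonup m_x(t)$ in $L^2$. By dominated convergence, $Dm_l\rightharpoonup m_x$ in $U$.

*Identification.* Using (9) in (8), we get $m\times m_x=\partial^{-1}f$ and $\partial^{-1}f(\cdot,L)=0$. Hence $m\in\mathcal E$ and $f=m\times m_{xx}$. By weak lower semicontinuity,
$$\|m_x(t)\|^2+\|f\|_U^2\le\liminf_lN_{n_l}(m_l)\qquad\text{for every }t,$$
which is the bound on $N(m)$.

Finally, $\Pi_{n_l}u_l\rightharpoonup u$, because the $\Pi_n$ are self-adjoint and converge strongly to the identity. For each $t$, the left side of (10) converges in $L^2$, and the right side converges weakly by (9). The limit is (P). ∎

## 6. Proof of Theorems A and C

If $(w,u)$ has a pathwise solution, call it $S(w,u)$ and put $\mathcal N(w,u)=N(S(w,u))$. This is unambiguous by Lemma 4. Otherwise put $S(w,u)\equiv m_0$ and $\mathcal N(w,u)=\infty$.

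Lemma 6 with $n_l=\infty$ is Theorem C(2). In particular, each set $\{\mathcal N\le R\}$ is closed and $S$ is continuous on it. So $\mathcal N$ and $S$ are Borel.

Now fix a basis and a control. For each $\omega$,
$$\mathcal N(W,u)\le\liminf_nN_n(m^n).$$
Indeed, if the right side is finite, apply Lemma 6 along a subsequence that attains it, with the fixed data $(W(\omega),u(\omega))$. Fatou's lemma and Lemma 5 then give
$$\mathbb E\,\mathcal N(W,u)^p\le C_p\big(1+\mathbb E\|u\|_U^{2p}\big). \tag{11}$$
Taking $p=1$, we see that $m=S(W,u)$ is almost surely a pathwise solution.

To see that $m$ is adapted, let $S_t$ be the Borel map constructed in the same way for the horizon $t\in(0,T]$. By Lemma 4 on $[0,t]$,
$$m|_{[0,t]}=S_t(W|_{[0,t]},u|_{[0,t]})\quad\text{almost surely},$$
and the right side is $\mathcal F_t$-measurable. Being continuous and adapted, $m$ is progressively measurable in $L^2$. It is also progressively measurable in $H^1$, whose Borel sets are Borel in $L^2$.

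By Lemma 2, $m$ solves (1). By Lemmas 2 and 4, every solution equals $S(W,u)$ almost surely. This proves uniqueness, the statement about laws, and Theorem C(1). Estimate (2) is (11). Lemma 1 and the case $p=2$ of (2) give the remaining assertions. ∎

## 7. Proof of Theorem B

Admissible systems exist: take $u=0$ on the completion of $(\mathbb W\times Z,\mu)$, with the augmented filtration of $W$. If $\inf J=\infty$, any admissible system is optimal. Otherwise choose a minimizing sequence $(W_l,\bar m_l,u_l)$ with bounded costs.

**Step 1: a limit.** The cost bounds $\mathbb E\|u_l\|_U^2$. By (11), the random variables
$$R_l=\|u_l\|_U^2+\mathcal N(W_l,u_l) \tag{12}$$
have bounded expectations.

Closed balls of $U$ are compact in $H^{-1}(Q)$. In particular, Borel subsets of $U$ are Borel in $H^{-1}(Q)$. The pair $(W_l,\bar m_l)$ has a fixed law. So, by Markov's inequality, the laws of $(W_l,\bar m_l,u_l,R_l)$ are tight on the Polish space
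$$\mathbb W\times Z\times H^{-1}(Q)\times\mathbb R.$$

By the Prokhorov and Skorokhod theorems [14], a subsequence has copies on one probability space that converge almost surely to some $(W,\bar m,u,R)$. We keep the same notation for the copies. Since $S$ and $\mathcal N$ are Borel, the copies satisfy (12) and, with $m_l=S(W_l,u_l)$, have the same costs.

Almost surely, the sequence $(R_l)$ converges and is therefore bounded. Hence $u\in U$, $u_l\rightharpoonup u$ in $U$, and $\sup_l\mathcal N(W_l,u_l)<\infty$. By Theorem C(2),
$$m_l\to m:=S(W,u)\quad\text{in }X\text{ almost surely}.$$

**Step 2: the limit is admissible.** The pair $(W,\bar m)$ has law $\mu$. Weak lower semicontinuity and Fatou's lemma give $\mathbb E\|u\|_U^2<\infty$ and $\mathbb E\|u\|_U^{2p}\le K_p$ for all $p$.

Put $A_l(t)=\int_0^tu_l\,ds$ and $A(t)=\int_0^tu\,ds$. For $s<t$, the increment $W_l(t)-W_l(s)$ is independent of every finite family of the variables $W_l(r)$ and $\langle A_l(r),\varphi\rangle$ with $r\le s$ and $\varphi\in L^2$. All these variables converge almost surely, so the independence passes to the limit. Thus $W$ is a Wiener process for the filtration generated by $(W,A)$, and hence for its usual augmentation.

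Replace $u(t)$ by
$$\lim_{n\to\infty}n\big[A(t)-A((t-1/n)^+)\big]$$
where this limit exists in $L^2$, and by $0$ elsewhere. The new process is progressively measurable. By Lebesgue's differentiation theorem, it is the same element of $U$. So $u$ is a control, and $m$ is the corresponding solution by Theorem C(1).

**Step 3: the limit is optimal.** The norm of $Z$ is lower semicontinuous under convergence in $L^2(Q)$, and $m_l-\bar m_l\to m-\bar m$ in $L^2(Q)$. Also $u_l\rightharpoonup u$ in $U$, and $m_l(T)\to m(T)$ in $L^2$. Each of the three nonnegative terms of the cost is therefore almost surely lower semicontinuous along the sequence. Fatou's lemma shows that the cost of the limiting system is at most $\inf J$. ∎

## 8. Two remarks

**Other conventions for a random target.** The proof is unchanged if one prescribes only the law of $\bar m$. If the target must be progressively measurable and an admissible system exists, add $\int_0^t\bar m\,ds$ to the generators of the filtration in Step 2 and treat it like $A$.

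**Continuity in $H^1$.** The auxiliary Lemma 8.1 of [1] states that paths are continuous in $H^1$. We did not need it. When $\mathbb E\|u\|_U^4<\infty$, it follows from (3) and the following standard result [15, Theorem 4.2.5]. In a Gelfand triple $V\subset H\subset V^*$, an Itô process starting in $H$ has $H$-continuous paths if the process, its drift and its diffusion coefficient are square integrable over $\Omega\times(0,T)$ in $V$, $V^*$ and $H$ respectively. Take $V=\{a\in H^2:a_x\in H_0^1\}$, $H=H^1$ and $V^*=L^2$.
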